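\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\rmi}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\title{Optimal moment conditions for trajectorial estimates of inhomogeneous random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random walks with independent, centred, not identically distributed increments. We characterize the families of increment laws over which the classical finite-time estimates hold uniformly: for the probability of remaining positive, for positive bridges, and for excursions in a strip. This answers a question of Ott and Velenik. For bridges, we find the optimal condition for every polynomial range of endpoints, up to the linear one. We also treat individual sequences of increments with bounded variances. When the upward jumps have a square-integrable envelope, the survival probability is of order \(n^{-1/2}\) if and only if an explicit series involving the downward jumps converges. Without such an assumption, we show that no criterion based only on the downward jumps and the variances can exist.
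\end{abstract}

\section{Introduction and main results}

\subsection{Motivations and existing results}

Let \((X_k)_{k\geq1}\) be independent centred real random variables. Let \(S_n=u+X_1+\dots+X_n\) be the associated walk started at \(u\geq0\), and let \(\tau\) be the first time at which it is negative. For non-degenerate i.i.d.\ increments with finite variance, it is classical that
\begin{equation}\label{eq:P}
c\min\Bigl(1,\frac{u+1}{\sqrt n}\Bigr)\leq P_u(\tau>n)\leq C\min\Bigl(1,\frac{u+1}{\sqrt n}\Bigr),\qquad u\geq0,\ n\geq1.
\end{equation}
In applications, for instance after a time-dependent tilting, one needs such bounds uniformly over all sequences of laws picked from a given family.

Ott and Velenik~\cite{OV} proved~\eqref{eq:P} in this uniform sense under a bound on the fourth moments, and noted that \(3+\epsilon\) moments suffice. Under exponential moments, they obtained the corresponding estimates for lattice bridges and excursions whose endpoints are at distance at most \(n^\alpha\), \(\alpha<2/3\). They observed that bounded second moments do not imply~\eqref{eq:P}, and asked for the optimal moment condition~\cite[Section~1.3]{OV}. Our goal is to answer this question, for both free and fixed endpoints.

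The closest earlier work is that of Denisov, Sakhanenko and Wachtel~\cite{DSW}. For a fixed sequence satisfying Lindeberg's condition, they express the asymptotics of \(P_u(\tau>n)\) through \(E_u(S_n;\tau>n)\). They give a necessary condition and a different sufficient condition for the latter quantity to stay bounded. When the variances are of order one, the necessary condition reads
\begin{equation}\label{eq:DSW}
\sum_k k^{-1/2}E(X_k^-;\,X_k^->\epsilon\sqrt k)<\infty\quad\text{for all }\epsilon>0.
\end{equation}
Their sufficient condition covers a uniform bound on \(E(X_k^2\ln^\beta(e+|X_k|))\) for \(\beta>2\), and one of their examples shows that \(\beta=1\) is not enough. As recalled in~\cite{DSW}, the upper bound in~\eqref{eq:P} under third moments goes back to Arak~\cite{Arak}. For Markov chains with stochastically dominated increments, asymptotics of exit times have been obtained through harmonic functions, see~\cite{DZ,DW}. Uniform upper bounds covering all endpoints, for arrays with i.i.d.\ rows and exponential moments, are proved in~\cite{Xu}.

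\subsection{Main results and roadmap to the paper}

We describe the results here and refer to later sections for the full statements. Write \(\calC(A,s)\) for the set of centred laws with \(E(X^2)\leq A\) and \(E(X^+)\geq s\), where \(A,s>0\). For a family \(\calM\) of laws, set
\[
\calE_\pm(\calM)=\int_0^\infty 2y\,\sup_{p\in\calM}P_p(X^\pm>y)\,dy .
\]
Thus \(\calE_\pm<\infty\) means that the variables \(X^\pm\) are stochastically dominated by a single square-integrable variable, which we call an \emph{envelope}.

\subsubsection{Positivity: families of laws}

Let \(\calM\) be any family of centred laws. Theorem~\ref{thm:family} states that~\eqref{eq:P} holds uniformly over all sequences from \(\calM\) \emph{if and only if}
\[
\calM\subset\calC(A,s)\ \text{ for some }A,s>0,\qquad\text{and}\qquad\calE_-(\calM)<\infty .
\]
In terms of moments, a bound on \(E(X^2g(|X|))\), with \(g\) non-decreasing, is sufficient exactly when \(\int^\infty\frac{dy}{yg(y)}<\infty\) (Corollary~\ref{cor:moments}). On the logarithmic scale above, the condition is \(\beta>1\).

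\subsubsection{Positivity: individual sequences}

For \(\gamma\in(0,1]\), let
\[
\varphi_\gamma(t)=\min(t,t^{2+\gamma}),\qquad
\Lambda_\gamma(u,n)=\sum_{u^2<k\leq n}E\varphi_\gamma\bigl(X_k^-/\sqrt k\bigr).
\]
Theorem~\ref{thm:sequence} provides \(\gamma=\gamma(A,s)>0\) such that, for every sequence from \(\calC(A,s)\) and all \(0\leq u\leq\sqrt n\),
\[
c\,\frac{u+1}{\sqrt n}\,e^{c\Lambda_1(u,n)}\leq P_u(\tau>n)\leq C\,\frac{u+1}{\sqrt n}\,e^{C\Lambda_\gamma(u,n)} .
\]
If the upward jumps have an envelope, one can take \(\gamma=1\). In that case,
\begin{equation}\label{eq:criterion}
\sup_n\sqrt n\,P_0(\tau>n)<\infty
\quad\Longleftrightarrow\quad
\sum_k E\min\Bigl(\frac{X_k^-}{k^{1/2}},\frac{(X_k^-)^3}{k^{3/2}}\Bigr)<\infty ,
\end{equation}
which closes the gap between the two conditions of~\cite{DSW} for these walks.

One would like to remove the assumption on the upward jumps from~\eqref{eq:criterion}. This is impossible. Theorem~\ref{thm:counter} exhibits two sequences satisfying Lindeberg's condition, with the same variances and the same downward jumps, such that \(\sqrt nP_0(\tau>n)\) is bounded for one and diverges for the other.

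\subsubsection{Bridges and excursions}

Consider now integer-valued increments, recentred by their means. For a width \(\lambda\in(0,\infty]\) and \(u,v\in[0,\lambda]\), let
\begin{gather*}
q_n^\lambda(u,v)=P_u\bigl(S_k\in[0,\lambda]\ \forall k\leq n,\ S_n=v\bigr),\\
\ell=\min(\lambda,\sqrt n),\qquad d(x)=\min(x+1,\lambda-x+1,\ell).
\end{gather*}
The half-line, small-ball and far-ceiling estimates of~\cite{OV} are all of the form
\begin{equation}\label{eq:B}
c\,\frac{d(u)d(v)}{\ell^3}\,e^{-C\left(\frac n{\lambda^2}+\frac{(u-v)^2}n\right)}
\leq q_n^\lambda(u,v)\leq
C\,\frac{d(u)d(v)}{\ell^3}\,e^{-c\left(\frac n{\lambda^2}+\frac{(u-v)^2}n\right)} .
\end{equation}
Let \(\alpha\in[1/2,1]\). Theorem~\ref{thm:bridge} states that~\eqref{eq:B} holds uniformly over \(\calM\) in a range \(|u-v|\leq\rho n^\alpha\) \emph{if and only if} \(\calM\) is uniformly aperiodic and satisfies
\[
(\mathrm H_\alpha)\qquad
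\begin{cases}
\calE_-(\calM)+\calE_+(\calM)<\infty&\text{if }\alpha=1/2,\\[2pt]
\sup_{p\in\calM}E_p\exp\bigl(\delta|X|^{2-1/\alpha}\bigr)<\infty\text{ for some }\delta>0&\text{if }\alpha>1/2 .
\end{cases}
\]
The lower bound needs only second moments and aperiodicity, even for \(|u-v|\leq\rho n\) (Lemma~\ref{lem:bridgeLB}). The classes considered in~\cite{OV} satisfy \((\mathrm H_1)\), so their range \(n^\alpha\), \(\alpha<2/3\), extends to \(\rho n\). Bounded increments show that one cannot go beyond the linear range.

\subsection{Some remarks and open questions}

The main idea is to use the walk and its time reversal against each other. The growth of \(E_u(S_n;\tau>n)\) is governed by the probability that the surviving walk is close to \(0\). That probability is in turn governed by the survival of the reversed walk. A crude polynomial bound for the reversed walk already gives a sharp bound for the forward one, and a second pass gives the exact exponent \(3\) in~\eqref{eq:criterion}.

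Several ingredients are borrowed. The use of \(E_u(S_n;\tau>n)\) together with the FKG inequality appears in~\cite{DSW,OV}. Cutting a bridge into three pieces is standard, see~\cite{ABR,OV}. Lemma~\ref{lem:free} is a variant of the Bernoulli part extraction~\cite{McD}, and Lemma~\ref{lem:tube} is the usual chaining argument for Gaussian lower bounds~\cite{FS}. The exponent \(2-1/\alpha\) is the one known from Linnik's zones of normal attraction~\cite{IL}. In Theorem~\ref{thm:family}, the sufficiency of an envelope is close in spirit to~\cite{DZ,DW}, although the proof is different. Under Lindeberg's condition, its necessity could also be extracted from~\eqref{eq:DSW}.

\begin{remark}
Condition~\eqref{eq:DSW} is not sufficient, even when the upward jumps are bounded. Take the increments~\eqref{eq:example} below with \(z_k=-\max(1,\sqrt k/\ln(k+1))\). The series~\eqref{eq:DSW} has finitely many non-zero terms, whereas the terms of the series in~\eqref{eq:criterion} are of order \(1/(k\ln k)\).
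\end{remark}

\begin{remark}
Two questions are left open. For a single sequence whose upward jumps have no envelope, our two bounds need not match. By Theorem~\ref{thm:counter}, an exact criterion would have to involve both tails. Moreover, as in~\cite{OV}, all our variances are of order one, whereas~\cite{DSW} allows general variances.
\end{remark}

\section{Setup, notations, conventions}

\subsection{Walks}

We write \(x^\pm=\max(\pm x,0)\). Families of laws are non-empty. A \emph{sequence from} \(\calM\) is an independent sequence whose laws all belong to \(\calM\). For a single sequence, \(\calE_\pm\) refers to the family of its laws. Under \(P_u\) the walk starts at \(u\), and \(\tau=\min\{k\geq1:S_k<0\}\). For \(u\geq0\), set
\[
h_n(u)=P_u(\tau>n),\qquad U_n=E_u(S_n;\tau>n),\qquad G_n(y)=P_u(\tau>n,\ S_n\leq y).
\]
The dependence of \(U_n\) and \(G_n\) on \(u\) is left implicit. The walk \emph{reversed at time \(n\) and started at \(v\)} is
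\[
\check S_j=v-X_n-\dots-X_{n-j+1},\qquad0\leq j\leq n.
\]
Since \(E(X^-)=E(X^+)\), the class \(\calC(A,s)\) is invariant under \(X\mapsto-X\). All estimates proved for this class therefore apply to reflected and reversed walks.

A \emph{lattice family} is a family of laws of variables \(Y-E(Y)\), with \(Y\) integrable and \(\Z\)-valued. Our \(S\) is then the walk denoted by \(\bar S\) in~\cite{OV}, and \(S_n-S_0\) takes its values in a coset \(\bbL_n\) of \(\Z\). The family is \emph{uniformly aperiodic} if, for some \(\kappa>0\) and all its laws,
\[
|E(e^{\rmi\theta X})|\leq e^{-\kappa\theta^2},\qquad|\theta|\leq\pi .
\]
This holds in particular when the laws of the \(Y\)'s dominate a fixed irreducible aperiodic sequence, as in~\cite{OV}. It implies \(2E(X^+)=E|X|\geq1-e^{-\kappa}\).

\subsection{Constants}

The positive constants \(c,C\) may change from line to line. They depend only on \(A,s\) and on the parameters of the statement being proved, such as \(\kappa\) or \(\calE_\pm\). They never depend on the particular sequence. The constants \(L,b,R,r_0,\rho_0,\gamma_0,n_1,y_0\) keep their value once introduced.

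\subsection{Standard facts}

Besides the maximal inequalities of Kolmogorov and Doob, we use the following.
\begin{enumerate}
\item (FKG.) Increasing events of independent variables are positively correlated.
\item (Berry--Esseen, \cite[Chapter~V, Theorem~3]{Petrov}.) Consider a sum of independent centred variables bounded by \(K\), with total variance \(\sigma^2>0\). Its distribution function differs from that of \(\mathcal N(0,\sigma^2)\) by at most a universal constant times \(K/\sigma\).
\item We have \(\varphi_\gamma(t)\leq t^2\). Splitting the sum at \(k=y^2\) shows that \(\sum_{k\geq1}\varphi_\gamma(y/\sqrt k)\leq C_\gamma y^2\). As \(\varphi_\gamma\) is increasing, comparison with the envelope gives
\begin{equation}\label{eq:env}
\Lambda_\gamma(u,n)\leq C_\gamma\,\calE_- .
\end{equation}
\end{enumerate}

\section{Trajectory estimates under second moments}

\subsection{Local estimates}

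The class \(\calC(A,s)\) does not satisfy a uniform central limit theorem. The next lemma is a substitute.

\begin{lemma}\label{lem:free}
There are \(L,n_0\geq1\), \(b\in(0,1]\) and \(c,C>0\) such that the following holds for every sequence from \(\calC(A,s)\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(P_0(S_n\in[x,x+r])\leq C(r+1)/\sqrt n\) for all \(n\geq1\), \(x\in\R\) and \(r\geq0\).
\item \(P_0(S_n\in[x,x+L])\geq c/\sqrt n\) for \(n\geq n_0\) and \(|x|\leq3\sqrt n\).
\item \(P_0(S_n\geq b\sqrt n)\geq b\) for all \(n\geq1\).
\end{enumerate}
For a uniformly aperiodic lattice family, \textup{(b)} also holds with \(L\) replaced by \(0\) and \(x\in\bbL_n\), with \(c,n_0\) depending also on \(\kappa\).
\end{lemma}

\begin{proof}
Let \(p\in\calC(A,s)\) and \(K=2A/s\). Then \(\mu_\pm=E_p(X^\pm;X^\pm\leq K)\geq s/2\). The measure
\[
\nu=\frac s{4\mu_+}\,p|_{(0,K]}+\frac s{4\mu_-}\,p|_{[-K,0)}
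\]
satisfies \(\nu\leq p/2\), \(\int x\,d\nu=0\) and \(\int|x|\,d\nu=s/2\). Its mass thus lies in \([\epsilon,1/2]\), where \(\epsilon=s/(2K)\). Hence \(p\) is a mixture of two centred laws. The first has weight at least \(\epsilon\), is carried by \([-K,K]\), and has variance at least \(s^2\). The second has variance at most \(2A\).

Sample each step by first choosing its type. By Chebyshev's inequality, at least \(\epsilon n/2\) of the first \(n\) steps are of the first type, except with probability \(C/n\). Condition on such a choice of types, and write \(S_n=S'+S''\) accordingly. The two terms are independent. The variance of \(S'\) lies in \([cn,Cn]\), and its distribution function is within \(C/\sqrt n\) of the corresponding Gaussian one. This gives~(a).

Next, \(|S''|\leq2\sqrt{An}\) with probability at least \(1/2\). On this event, for \(L\leq\sqrt n\) and \(|x|\leq3\sqrt n\), the conditional probability that \(S'\in[x-S'',x-S''+L]\) is at least \((cL-C)/\sqrt n\). Choosing \(L\) and then \(n_0\) large gives~(b).

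For large \(n\), (c) follows by summing (b) over disjoint intervals in \([\sqrt n,2\sqrt n]\). For the remaining \(n\), use \(P(X_k\geq s/2)\geq s^2/(4A)\), which follows from the Cauchy--Schwarz inequality.

In the lattice case, Fourier inversion gives
\[
|P_0(S_n=x+1)-P_0(S_n=x)|\leq\int_{-\pi}^\pi|\theta|e^{-\kappa n\theta^2}d\theta\leq C/n .
\]
Together with (b), this yields \(P_0(S_n=x)\geq c/((L+1)\sqrt n)-CL/n\).
\end{proof}

The following converse will show that bounded variances are necessary.

\begin{lemma}\label{lem:variance}
Let the \(X_k\) be i.i.d.\ and centred. If \(P_0(|S_n|\leq M\sqrt n)\geq a>0\) for all large \(n\), then \(E(X_1^2)\leq M^2/a^2\).
\end{lemma}

\begin{proof}
Let \(v_K=P(|X_1|\leq K)\operatorname{Var}(X_1\mid|X_1|\leq K)\), and suppose \(v_K>0\). Condition on the positions and values of the steps with modulus larger than \(K\), and apply the central limit theorem to the other steps. This gives \(a\leq2M/\sqrt{2\pi v_K}\). Finally, \(v_K\to E(X_1^2)\in[0,\infty]\) as \(K\to\infty\).
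\end{proof}

\subsection{Tube probabilities}

Here \([0,z]\) denotes the segment with endpoints \(0\) and \(z\), whatever the sign of \(z\).

\begin{lemma}\label{lem:tube}
There are \(r_0,\rho_0,c,C>0\) such that, for every sequence from \(\calC(A,s)\), all \(r_0\leq r\leq\sqrt n\) and all \(|z|\leq\rho_0n\),
\[
P_0\Bigl(\max_{k\leq n}\operatorname{dist}(S_k,[0,z])\leq r,\ S_n\in[z,z+L]\Bigr)\geq\frac cr\exp\Bigl(-\frac{Cn}{r^2}-\frac{Cz^2}n\Bigr).
\]
For a uniformly aperiodic lattice family and \(z\in\bbL_n\), the same holds with the endpoint condition \(S_n=z\), the constants depending also on \(\kappa\).
\end{lemma}

\begin{proof}
We first show that, for some \(R_0\), all large \(m\) and all \(|x|\leq3\sqrt m\),
\begin{equation}\label{eq:block}
P_0\Bigl(S_m\in[x,x+L],\ \max_{k\leq m}|S_k|\leq R_0\sqrt m\Bigr)\geq c/\sqrt m .
\end{equation}
Suppose that \(S_m\in[x,x+L]\) but the maximum is too large. Then either \(|S_k|>R_0\sqrt m\) for some \(k\leq m/2\), or \(|S_m-S_k|>(R_0-4)\sqrt m\) for some \(k>m/2\). Each of these events depends on only one half of the steps. Apply Kolmogorov's inequality to that half and Lemma~\ref{lem:free}(a) to the other. The total probability is at most \(C(R_0-4)^{-2}/\sqrt m\), so~\eqref{eq:block} follows from Lemma~\ref{lem:free}(b) when \(R_0\) is large. In the lattice case, the same argument gives~\eqref{eq:block} with \(S_m=x\), for \(x\in\bbL_m\).

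Now let
\[
m=\Bigl\lfloor\min\Bigl(\frac{r^2}{(2R_0+1)^2},\frac{n^2}{4z^2}\Bigr)\Bigr\rfloor,\qquad N=\lfloor n/m\rfloor .
\]
We can make \(m\) as large as needed by taking \(r_0\) large and \(\rho_0\) small. Moreover, \(|z|/N\leq2m|z|/n\leq\sqrt m\) and \(N\leq C(n/r^2+z^2/n)\).

Cut the steps into \(N\) blocks with lengths in \([m,2m]\). Require the partial sums inside each block to have modulus at most \(2R_0\sqrt m\). Require also that the walk be within \(\sqrt m\) of \(iz/N\) after the \(i\)-th block, for \(i<N\), and that it satisfy the endpoint condition after the last block. Summing~\eqref{eq:block} over disjoint intervals, each of the first \(N-1\) blocks succeeds with conditional probability at least \(c\). The last one succeeds with conditional probability at least \(c/\sqrt m\geq c/r\). The resulting path stays within \((2R_0+1)\sqrt m\leq r\) of \([0,z]\).
\end{proof}

\section{Positivity estimates: free endpoint}

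In Sections~\ref{sec:prelim}--\ref{sec:single}, \((X_k)\) is a sequence from \(\calC(A,s)\).

\subsection{Preliminary bounds}\label{sec:prelim}

On \(\{\tau>k\}\) we have \(S_k\geq0\), hence \(S_{k+1}^+=S_{k+1}+(X_{k+1}^--S_k)^+\). Taking expectations gives
\begin{equation}\label{eq:rec}
U_{k+1}-U_k=E\int_0^{X_{k+1}^-}G_k(y)\,dy .
\end{equation}
In particular \(U_n\) is non-decreasing, and \(U_n\geq U_1\geq\max(u,s)\) for \(n\geq1\).

\begin{lemma}\label{lem:escape}
There are \(R\geq1\) and \(c,C>0\) such that, for \(n\geq1\), the bound \(h_n(u)\leq CU_n/\sqrt n\) holds for all \(u\geq0\). For \(0\leq u\leq2\sqrt n\), moreover,
\begin{gather}
h_n(u)\geq cU_n/\sqrt n,\qquad h_n(u)\geq c(u+1)/\sqrt n,\label{eq:hU}\\
P_u\Bigl(\tau>n,\ S_n\geq b\sqrt n,\ \max_{k\leq n}S_k\leq R\sqrt n\Bigr)\geq c\,h_n(u).\label{eq:escape}
\end{gather}
\end{lemma}

\begin{proof}
By FKG and Lemma~\ref{lem:free}(c),
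\begin{equation}\label{eq:FKG}
P_u(\tau>n,\ S_n\geq b\sqrt n)\geq b\,h_n(u).
\end{equation}
Thus \(U_n\geq b^2\sqrt n\,h_n(u)\). Using this at all times \(k<n\), together with the monotonicity of \(U\), we get for \(u\leq2\sqrt n\)
\[
E_u(S_{n\wedge\tau}^2)\leq u^2+A\sum_{k=0}^{n-1}h_k(u)\leq C\sqrt n\,U_n .
\]
The Cauchy--Schwarz inequality gives \(U_n^2\leq h_n(u)\,C\sqrt n\,U_n\), which proves~\eqref{eq:hU}. By Doob's inequality,
\[
P_u\Bigl(\tau>n,\ \max_{k\leq n}S_k>R\sqrt n\Bigr)\leq\frac{C\sqrt n\,U_n}{R^2n}\leq\frac{C}{R^2}h_n(u).
\]
Subtracting this from~\eqref{eq:FKG}, with \(R\) large, gives~\eqref{eq:escape}.
\end{proof}

\begin{lemma}\label{lem:apriori}
There is \(\gamma_0=\gamma_0(A,s)\in(0,1]\) such that \(h_n(u)\leq C((u+1)/\sqrt n)^{\gamma_0}\) for all \(u\geq0\) and \(n\geq1\).
\end{lemma}

\begin{proof}
Fix an integer \(M\) with \(b\sqrt{M-1}>R\), and let \(k\geq(u+1)^2\). By~\eqref{eq:escape}, \(P_u(\tau>k,\,S_k\leq R\sqrt k)\geq ch_k(u)\). By Lemma~\ref{lem:free}(c) for the reflected walk, \(S_{Mk}-S_k<-R\sqrt k\) with probability at least \(b\). Hence \(h_{Mk}(u)\leq(1-cb)h_k(u)\). Iterate, starting from \(k=\lceil(u+1)^2\rceil\).
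\end{proof}

\subsection{Position of the surviving walk}

Let \(\check h_n(y)\) be the probability that the walk reversed at time \(n\) and started at \(y\) is non-negative during its first \(\lfloor n/3\rfloor\) steps.

\begin{lemma}\label{lem:G}
There are \(y_0\geq1\), \(n_1\geq y_0^2\) and \(c,C>0\) such that, for \(n\geq n_1\) and \(0\leq u\leq\sqrt n\),
\begin{align}
G_n(y)&\leq C\,\frac{U_n}{\sqrt n}\,\frac{y+1}{\sqrt n}\,\check h_n(y)&&\text{for }y\geq0,\label{eq:GUB}\\
G_n(y)&\geq c\,\frac{U_n}{\sqrt n}\,\frac y{\sqrt n}\,\check h_n(y/2)&&\text{for }y_0\leq y\leq\sqrt n,\label{eq:GLB}\\
G_n(y)&\geq c\,\frac{U_n}{\sqrt n}\,\min\Bigl(1,\frac{y^2}n\Bigr)&&\text{for }y\geq y_0.\label{eq:GLB2}
\end{align}
\end{lemma}

\begin{proof}
Let \(m=\lfloor n/3\rfloor\). For \(n\geq6\) we have \(\sqrt n\leq2\sqrt m\).

\medskip\noindent\textbf{Upper bound.} On \(\{\tau>n,\,S_n\leq y\}\), the reversed walk started at \(y\) satisfies \(\check S_j\geq S_{n-j}\geq0\). So the first \(m\) steps realize an event of probability \(h_m(u)\leq CU_n/\sqrt n\), and the last \(m\) steps realize an event of probability \(\check h_n(y)\). Given these steps, \(S_n\in[0,y]\) has probability at most \(C(y+1)/\sqrt n\), by Lemma~\ref{lem:free}(a).

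\medskip\noindent\textbf{Lower bounds.} Let \(0\leq v\leq\sqrt n\), and start the reversed walk at \(v\). By~\eqref{eq:escape}, with probability at least \(c\,h_m(u)\check h_n(v)\), both \(S\) and \(\check S\) are non-negative for \(m\) steps and end at points \(x,x'\in[b\sqrt m,R\sqrt m]\).

Apply Lemma~\ref{lem:tube} to the \(n-2m\) middle steps, with \(r=b\sqrt m\) and \(z=x'-x\). This is allowed when \(n_1\) is large. With conditional probability at least \(c/\sqrt n\), the walk stays non-negative during these steps and \(S_{n-m}\in[x',x'+L]\). Since \(S_{n-j}=\check S_j+(S_{n-m}-x')\) for \(j\leq m\), we obtain
\[
P_u(\tau>n,\ S_n\in[v,v+L])\geq c\,h_m(u)\,\check h_n(v)/\sqrt n .
\]
Here \(h_m(u)\geq h_n(u)\geq cU_n/\sqrt n\), and \(\check h_n\) is non-decreasing. Put \(y_0=4(L+1)\). For \(y\geq y_0\), the interval \([y/2,y]\) contains at least \(y/y_0\) disjoint intervals of length \(L\). Summing over them gives~\eqref{eq:GLB}.

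Finally, \(\check h_n(y/2)\geq cy/\sqrt n\) by~\eqref{eq:hU}. This gives~\eqref{eq:GLB2} for \(y\leq\sqrt n\), and the case \(y>\sqrt n\) follows by monotonicity.
\end{proof}

\subsection{Individual sequences}\label{sec:single}

\begin{theorem}\label{thm:sequence}
There are \(c,C>0\), depending only on \(A,s\), such that, for every sequence from \(\calC(A,s)\), all \(n\geq1\) and all \(0\leq u\leq\sqrt n\),
\[
c\,\frac{u+1}{\sqrt n}\,e^{c\Lambda_1(u,n)}\leq P_u(\tau>n)\leq C\,\frac{u+1}{\sqrt n}\,e^{C\Lambda_{\gamma_0}(u,n)} .
\]
If \(\calE_+<\infty\), the upper bound holds with \(\Lambda_1\) in place of \(\Lambda_{\gamma_0}\), with \(C\) depending also on \(\calE_+\).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:escape}, it is enough to estimate \(U_n\). Let \(j=\min(n,\max(\lceil u^2\rceil,n_1))\). Then \(u\leq\sqrt j\), so
\[
c(u+1)\leq U_j\leq C\sqrt j\leq C(u+1).
\]
The sum \(\Lambda_\gamma(u,j)\) has at most \(n_1\) terms, each at most \(A\). It therefore remains to estimate \(U_{k+1}/U_k\) for \(j\leq k<n\). Lemma~\ref{lem:G} applies at all such times. Write \(\xi_k=X_k^-/\sqrt k\).

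\medskip\noindent\textbf{Lower bound.} For \(x\geq2y_0\), \eqref{eq:GLB2} gives
\[
\int_0^xG_k(y)\,dy\geq\tfrac x2\,G_k(\tfrac x2)\geq c\,U_k\,\varphi_1(x/\sqrt k).
\]
By~\eqref{eq:rec}, \(U_{k+1}\geq(1+c\beta_k)U_k\), where \(\beta_k=E(\varphi_1(\xi_{k+1});X_{k+1}^-\geq2y_0)\). Now \(0\leq\beta_k\leq A\), so \(1+c\beta_k\geq e^{c'\beta_k}\). Also \(\beta_k\geq E\varphi_1(\xi_{k+1})-Ck^{-3/2}\). Taking the product over \(k\) gives the lower bound.

\medskip\noindent\textbf{Upper bound.} Suppose that, for some \(\gamma\in(0,1]\),
\begin{equation}\label{eq:input}
\check h_k(y)\leq C\bigl((y+1)/\sqrt k\bigr)^\gamma\qquad\text{for all }y\geq0,\ k\geq n_1 .
\end{equation}
Then~\eqref{eq:GUB} and the trivial bound \(G_k\leq h_k(u)\) give
\[
G_k(y)\leq C\,\frac{U_k}{\sqrt k}\,\min\Bigl(1,\Bigl(\frac{y+1}{\sqrt k}\Bigr)^{1+\gamma}\Bigr).
\]
Integrate separately over \(y\leq1\) and \(y>1\) in~\eqref{eq:rec}. We get
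\[
U_{k+1}\leq U_k\bigl(1+Ck^{-1-\gamma/2}+CE\varphi_\gamma(\xi_{k+1})\bigr),
\]
and hence \(U_n\leq C(u+1)e^{C\Lambda_\gamma(u,n)}\). By Lemma~\ref{lem:apriori} applied to the reversed walks, \eqref{eq:input} holds with \(\gamma=\gamma_0\). This proves the general upper bound.

\medskip\noindent\textbf{Second pass.} Suppose that \(\calE_+<\infty\). The downward jumps of the reversed walks are the variables \(X_i^+\). Applying to these walks the bound just proved, together with~\eqref{eq:env}, gives~\eqref{eq:input} with \(\gamma=1\) for \(y^2\leq\lfloor k/3\rfloor\). For larger \(y\), \eqref{eq:input} is trivial. The previous step now gives the last claim.
\end{proof}

\subsection{Families of laws}

\begin{theorem}\label{thm:family}
For a family \(\calM\) of centred laws on \(\R\), the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are \(c,C>0\) such that~\eqref{eq:P} holds for every sequence from \(\calM\).
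\item \(\calM\subset\calC(A,s)\) for some \(A,s>0\), and \(\calE_-(\calM)<\infty\).
\end{enumerate}
Under \textup{(ii)}, the constants depend only on \(A,s,\calE_-\). If \(\calM\subset\calC(A,s)\) and \(\calE_-(\calM)=\infty\), then \(\sqrt nP_0(\tau>n)\to\infty\) for some sequence from \(\calM\).
\end{theorem}

\begin{proof}
Assume (ii). For \(u\leq\sqrt n\), \eqref{eq:P} follows from Theorem~\ref{thm:sequence} and~\eqref{eq:env}. For \(u>\sqrt n\), use that \(h_n\) is non-decreasing.

We next prove the last claim. Let \(F(y)=\sup_{p\in\calM}P_p(X^->y)\). Then
\[
\calE_-=\int_0^\infty F(\sqrt t)\,dt\leq1+\sum_{k\geq1}F(\sqrt k),
\]
so the series diverges. Choose the law of \(X_k\) so that \(P(X_k^->\sqrt k)\geq F(\sqrt k)/2\). Then \(\Lambda_1(0,n)\to\infty\), and Theorem~\ref{thm:sequence} applies.

It remains to show that (i) forces \(\calM\subset\calC(A,s)\). Let \(c,C\) now be the constants in (i), and take i.i.d.\ steps with law \(p\in\calM\). Fix \(n\geq16C^2\). Then
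\[
\tfrac12\leq P_1(\tau\leq n)\leq P\Bigl(\sum_{k\leq n}X_k^->1\Bigr)\leq nE_p(X^-),
\]
which bounds \(E_p(X^+)\) from below, uniformly in \(p\).

For the variance, fix an integer \(M\geq\max(2,4C/c^2)\). For any \(n\), let \(T\) be the first time at which \(S>M\sqrt n\). From such a height, the walk survives \(M^2n\) more steps with probability at least \(c\). Hence
\[
c\,P_{\sqrt n}(T\leq n,\ T<\tau)\leq h_{M^2n}(\sqrt n)\leq2C/M\leq c^2/2 .
\]
Since \(h_n(\sqrt n)\geq c\), we get \(P_{\sqrt n}(\tau>n,\,T>n)\geq c/2\). Thus \(P_0(|S_n|\leq M\sqrt n)\geq c/2\) for all \(n\), and Lemma~\ref{lem:variance} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:moments}
Let \(g:[0,\infty)\to[1,\infty)\) be non-decreasing. Let \(\calM\) be the family of centred laws with \(E(X^+)\geq s\) and \(E(X^2g(|X|))\leq A\), and assume that both inequalities are strict for some \(p_0\in\calM\). Then~\eqref{eq:P} holds uniformly over \(\calM\) if and only if \(\int_1^\infty\frac{dy}{yg(y)}<\infty\).
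\end{corollary}

\begin{proof}
With \(F\) as above, Markov's inequality gives \(F(y)\leq A/(y^2g(y))\). Conversely, let \(y\geq1\) and \(\eta=\epsilon/(y^2g(y))\), where \(\epsilon>0\) is small and independent of \(y\). Then \((1-\eta)p_0+\frac\eta2(\delta_y+\delta_{-y})\in\calM\), so \(F(y/2)\geq\epsilon/(2y^2g(y))\). Hence \(\calE_-\) is finite exactly when the integral is.
\end{proof}

\subsection{The role of the upward jumps}

\begin{theorem}\label{thm:counter}
There are two sequences \((X_k)\) and \((X_k')\) from \(\calC(2,1/2)\) with the following properties.
\begin{itemize}
\item \(|X_k|\) and \(|X_k'|\) are bounded by a deterministic sequence which is \(o(\sqrt k)\).
\item For every \(k\), \(X_k^-\) and \((X_k')^-\) have the same law, and \(E(X_k^2)=E((X_k')^2)\).
\item The series in~\eqref{eq:criterion} converges.
\item \(\sqrt nP_0(\tau>n)\) tends to infinity for \((X_k)\), and is bounded for \((X'_k)\).
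\end{itemize}
\end{theorem}

\begin{proof}
Given real numbers \(z_k\) with \(|z_k|\geq1\), let
\begin{equation}\label{eq:example}
X_k=\varepsilon_k+z_k\bigl(B_k-z_k^{-2}\bigr).
\end{equation}
Here the \(\varepsilon_k\) are uniform signs, \(B_k\) is Bernoulli of parameter \(z_k^{-2}\), and all these variables are independent. Then \(E(X_k^2)\leq2\), and \(E(X_k^+)\geq1/2\) by Jensen's inequality.

For \(j\) larger than a suitable constant, put \(t_j=4^j\), \(\eta_j=(j\ln^2j)^{-1/3}\) and \(w_j=\eta_j\sqrt{t_j}\). Define
\[
z_k=\begin{cases}
-w_j&\text{if }t_j<k\leq t_j+w_j^2,\\
\sqrt{t_j-k}&\text{if }1\leq t_j-k\leq\eta_jt_j,\\
1&\text{otherwise.}
\end{cases}
\]
These windows are disjoint, and \(z_k=o(\sqrt k)\). We have \(X_k^-\leq2\), unless \(z_k=-w_j\) and \(B_k=1\), in which case \(X_k^-\leq w_j+1\). So the series in~\eqref{eq:criterion} is at most \(C+C\sum_j\eta_j^3<\infty\).

\medskip\noindent\textbf{The first sequence.} Let \(j\) be large and \(t_j\leq n\leq t_j+w_j^2-1\). Consider the walk reversed at time \(n\). For an integer \(e\in[w_j^2,\eta_jt_j]\), the variable \(-X_{t_j-e}\) is its \(i\)-th step, where \(e\leq i\leq2e\leq\lfloor n/3\rfloor\). This step is at most \(-\sqrt e\) with probability at least \(1/(2e)\).

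Therefore the quantity \(\Lambda_1(w_j/4,\lfloor n/3\rfloor)\) of the reversed walk is at least \(c\sum_e1/e\geq c\ln(1/\eta_j)\). By Theorem~\ref{thm:sequence}, there is \(a>0\), independent of \(j\), such that \(\check h_n(w_j/4)\geq c\eta_j^{1-a}\). By~\eqref{eq:GLB} with \(u=0\), and since \(U_n\geq1/2\),
\[
G_n(w_j/2)\geq c\,\eta_j^{2-a}/\sqrt{t_j}.
\]
As \(P(X_{n+1}^-\geq w_j)\geq1/(2w_j^2)\), identity~\eqref{eq:rec} gives
\[
U_{n+1}-U_n\geq\frac1{2w_j^2}\cdot\frac{w_j}2\,G_n(w_j/2)\geq c\,\frac{\eta_j^{3-a}}{w_j^2}.
\]
Summing over \(n\), the \(j\)-th window increases \(U\) by at least \(c\eta_j^{3-a}\). These increments have infinite sum. So \(U_n\to\infty\), and \(\sqrt nh_n(0)\to\infty\) by~\eqref{eq:hU}.

\medskip\noindent\textbf{The second sequence.} Let \(\mu_1=E(X_k^+)\) and \(\mu_2=E((X_k^+)^2)\). The law of \(X_k'\) agrees with that of \(X_k\) on \((-\infty,0)\), puts mass \(\mu_1^2/\mu_2\) at \(\mu_2/\mu_1\), and puts the remaining mass at \(0\). This is possible since \(\mu_1^2/\mu_2\leq P(X_k>0)\). The first two moments of the positive part are unchanged, and \(X_k'\leq4\). Hence \(\calE_+<\infty\), and Theorem~\ref{thm:sequence} shows that \(\sqrt nh_n(0)\) is bounded.
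\end{proof}

\section{Trajectory estimates: bridges and excursions}

Throughout this section, \(\calM\) is a lattice family, \(u,v\in[0,\lambda]\), and \(v-u\in\bbL_n\). The reversed walk \(\check S\) is reversed at time \(n\) and started at \(v\). On \(\{S_n=v\}\), it satisfies \(\check S_j=S_{n-j}\).

\subsection{Lower bound}

\begin{lemma}\label{lem:bridgeLB}
Let \(\calM\subset\calC(A,s)\) be uniformly aperiodic. There are \(\rho,\lambda_0,n_0,c,C>0\) such that the lower bound in~\eqref{eq:B} holds for every sequence from \(\calM\), all \(n\geq n_0\), all \(\lambda\in[\lambda_0,\infty]\) and all \(|u-v|\leq\rho n\).
\end{lemma}

\begin{proof}
Let \(m=\lfloor\ell^2/(16R^2)\rfloor\) and \(r=b\sqrt m\). Then \(r\leq R\sqrt m\leq\ell/4\) and \(m\leq n/16\). For \(\lambda_0,n_0\) large, we also have \(r\geq\max(r_0,c\ell)\).

We claim that, with probability at least \(c\,d(u)/\ell\), the walk stays in \([0,\lambda]\) for \(m\) steps and ends at a point \(x\in[r,\lambda-r]\) with \(|x-u|\leq\ell/4\). By reflection, we may assume that \(u\leq\lambda/2\). Apply~\eqref{eq:escape} and~\eqref{eq:hU} to the walk started at \(u'=\min(u,\sqrt m)\), and translate the path by \(u-u'\geq0\). The translated path stays in \([0,u+R\sqrt m]\subset[0,3\lambda/4]\) and ends above \(r\). The probability of this event is at least \(c(u'+1)/\sqrt m\geq c\,d(u)/\ell\), which proves the claim.

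The same holds, independently, for \(\check S\), with an endpoint \(x'\). It remains to join \(x\) to \(x'\) in \(n-2m\) steps while staying within distance \(r\) of the segment between them, and hence in \([0,\lambda]\). The difference \(x'-x\) belongs to the appropriate coset. If \(\rho=\rho_0/2\) and \(n_0\) is large, then
\[
|x'-x|\leq|u-v|+\ell/2\leq\rho_0(n-2m).
\]
By Lemma~\ref{lem:tube}, the middle piece has probability at least \(\frac c\ell\exp(-Cn/\ell^2-C(u-v)^2/n)\). We conclude using \(n/\ell^2\leq1+n/\lambda^2\).
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:bridgeUB}
Let \(\alpha\in[1/2,1]\) and \(K\geq1\), and let \(\calM\subset\calC(A,s)\) satisfy \((\mathrm H_\alpha)\). There are \(c,C>0\) such that the upper bound in~\eqref{eq:B} holds for every sequence from \(\calM\), all \(n\geq4\), all \(\lambda\in[2,\infty]\) and all \(|u-v|\leq Kn^\alpha\).
\end{lemma}

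\begin{proof}
In all cases \(\calE_-\) and \(\calE_+\) are finite. Let \(\zeta\) be the exit time from \([0,\lambda]\). Theorem~\ref{thm:family}, applied to \(S\) and to \(\lambda-S\), gives
\begin{equation}\label{eq:zeta}
P_u(\zeta>k)\leq C\min\Bigl(1,\frac{u+1}{\sqrt k},\frac{\lambda-u+1}{\sqrt k}\Bigr),
\end{equation}
and similarly for \(\check S\). Let \(m=\lfloor\ell^2/4\rfloor\), so that \(\ell^2/8\leq m\leq n/4\). Let \(E_1\) and \(E_2\) be the events that \(S\), respectively \(\check S\), stays in \([0,\lambda]\) for \(m\) steps. They depend on the first and the last \(m\) steps respectively. By~\eqref{eq:zeta}, \(P(E_1)\leq Cd(u)/\ell\) and \(P(E_2)\leq Cd(v)/\ell\).

\medskip\noindent\textbf{First, we ignore the Gaussian factor.} Set aside \(m\) consecutive middle steps, so that a stretch of \(n-3m\geq n/4\) middle steps remains. From this stretch, extract as many disjoint blocks of \(\lceil M\lambda^2\rceil\) consecutive steps as possible (none if \(\lambda=\infty\)). The sum of each block has to lie in \([-\lambda,\lambda]\). For \(M\) large, this has probability at most \(1/2\) by Lemma~\ref{lem:free}(a). Given all other steps, the \(m\) steps set aside must have a prescribed sum, which has probability at most \(C/\ell\). Hence
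\[
q_n^\lambda(u,v)\leq C\,\frac{d(u)d(v)}{\ell^3}\,e^{-cn/\lambda^2}.
\]
This proves the lemma when \(\alpha=1/2\), and whenever \(D=|u-v|\leq16\sqrt n\).

\medskip\noindent\textbf{Next, we record two tail bounds.} Let \(\alpha>1/2\) and \(\vartheta=2-1/\alpha\in(0,1]\). We claim that, for \(\sqrt n\leq x\leq Kn^\alpha\) and for any sum \(\Sigma\) of at most \(n\) distinct steps,
\begin{equation}\label{eq:tails}
n\sup_iP(|X_i|>x)\leq\frac C{\sqrt n}\,e^{-cx^2/n},\qquad P(|\Sigma|\geq x)\leq Ce^{-cx^2/n}.
\end{equation}
In this range, \(x^2/n\leq K^{1/\alpha}x^\vartheta\). The first bound thus follows from \(P(|X_i|>x)\leq Ce^{-\delta x^\vartheta}\) and \(x\geq\sqrt n\).

For the second bound, let \(t=\eta x/n\leq\eta K^{1/\alpha}x^{\vartheta-1}\). For \(\eta\) small, \(ty\leq\delta y^\vartheta/2\) for all \(y\in[0,x]\). The variable \(Y_i=\min(X_i,x)\) has non-positive mean, so
\[
E(e^{tY_i})\leq1+t^2E\bigl(X_i^2e^{\delta|X_i|^\vartheta/2}\bigr)\leq1+Ct^2 ,
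\]
with \(C\) independent of \(\eta\). Therefore \(P(\Sigma\geq x)\leq n\sup_iP(X_i>x)+e^{-tx+Ct^2n}\). Taking \(\eta\) small, and arguing in the same way for \(-\Sigma\), gives~\eqref{eq:tails}.

\medskip\noindent\textbf{Finally, suppose that \(\alpha>1/2\) and \(D>16\sqrt n\).} Then \(\lambda>\sqrt n\), so \(\ell=\sqrt n\) and \(n/\lambda^2\leq1\). Cut the middle steps into two halves, each of length at least \(m\). One of the four resulting pieces has a sum of modulus at least \(D/4\).

If this piece is one of the middle halves, apply~\eqref{eq:tails} to it and Lemma~\ref{lem:free}(a) to the other half. The contribution is at most \(P(E_1)P(E_2)\,Cn^{-1/2}e^{-cD^2/n}\), as desired.

The first and last pieces are treated in the same way, by time reversal. Using Lemma~\ref{lem:free}(a) on the middle steps, it is enough to prove that
\begin{equation}\label{eq:firstpiece}
P_u\bigl(E_1,\ |S_m-u|\geq D/4\bigr)\leq C\,\frac{d(u)}{\sqrt n}\,e^{-cD^2/n}.
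\end{equation}
By~\eqref{eq:tails} and \(d(u)\geq1\), we may discard the event that one of the first \(m\) steps exceeds \(D/16\) in modulus. Let \(T=\min\{k:|S_k-u|\geq\sqrt n\}\). On what remains of the event in~\eqref{eq:firstpiece}, we have \(T\leq m\), \(T<\zeta\) and \(|S_T-u|\leq D/8\). Hence \(|S_m-S_T|\geq D/8\). By optional stopping and~\eqref{eq:zeta},
\[
P_u(T\leq m,\ T<\zeta)\leq\frac1nE_u\bigl((S_{T\wedge\zeta\wedge m}-u)^2\bigr)\leq\frac An\sum_{k=0}^{m-1}P_u(\zeta>k)\leq C\,\frac{d(u)}{\sqrt n}.
\]
The Markov property at time \(T\) and~\eqref{eq:tails} now give~\eqref{eq:firstpiece}.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:bridge}
Let \(\calM\) be a lattice family and \(\alpha\in[1/2,1]\). The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are \(\rho,\lambda_0,n_0,c,C>0\) such that~\eqref{eq:B} holds for every sequence from \(\calM\), all \(n\geq n_0\), all \(\lambda\in[\lambda_0,\infty]\), and all \(u,v\in[0,\lambda]\) with \(v-u\in\bbL_n\) and \(|u-v|\leq\rho n^\alpha\).
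\item The same holds for \(\lambda=\infty\) only.
\item \(\calM\) is uniformly aperiodic and satisfies \((\mathrm H_\alpha)\).
\end{enumerate}
\end{theorem}

\begin{proof}
Under (iii), \(\calM\subset\calC(A,s)\) for some \(A,s\), so (i) follows from Lemmas~\ref{lem:bridgeLB} and~\ref{lem:bridgeUB}. Clearly (i) implies (ii).

Assume (ii), and take i.i.d.\ steps with law \(p\in\calM\). Letting \(u\to\infty\) with \(v-u=z\) fixed gives, uniformly in \(p\),
\begin{equation}\label{eq:freeGauss}
\frac c{\sqrt n}\,e^{-Cz^2/n}\leq P_0(S_n=z)\leq\frac C{\sqrt n}\,e^{-cz^2/n},\qquad n\geq n_0,\ z\in\bbL_n,\ |z|\leq\rho n^\alpha .
\end{equation}
Summing the lower bound over \(|z|\leq\rho\sqrt n\) and using Lemma~\ref{lem:variance} shows that the variances are uniformly bounded.

Let \(a_n\) be the point of \(\bbL_n\cap[0,1)\), and fix \(n\geq n_0\) with \(\rho\sqrt n\geq2\). By~\eqref{eq:freeGauss}, both \(a_n\) and \(a_n+1\) have probability at least some \(c'>0\) independent of \(p\). Hence, for \(|\theta|\leq\pi\),
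\[
|E_p(e^{\rmi\theta X})|^n\leq1-2c'+c'|1+e^{\rmi\theta}|\leq1-c''\theta^2 .
\]
So \(\calM\) is uniformly aperiodic, and therefore contained in some \(\calC(A,s)\). It remains to prove \((\mathrm H_\alpha)\).

\medskip\noindent\textbf{Suppose first that \(\alpha>1/2\).} Let \(x\) be an atom of \(p\) with \(|x|\) large, and let \(n\) be the smallest integer with \(\rho n^\alpha\geq|x|+1\). We have
\[
p(x)\,P_0(S_{n-1}=a_{n-1})\leq P_0(S_n=x+a_{n-1}).
\]
By~\eqref{eq:freeGauss}, \(p(x)\leq Ce^{-cx^2/n}\leq C\exp(-c|x|^{2-1/\alpha})\), uniformly in \(p\). This gives \((\mathrm H_\alpha)\).

\medskip\noindent\textbf{Suppose then that \(\alpha=1/2\).} Take any sequence from \(\calM\) and \(u=0\). Summing the upper bound in~\eqref{eq:B} over \(v\leq\rho\sqrt n\) gives \(G_n(\rho\sqrt n)\leq C/\sqrt n\). By~\eqref{eq:GLB2}, \(U_n\) is bounded, and so is \(\sqrt nh_n(0)\) by Lemma~\ref{lem:escape}. The last claim of Theorem~\ref{thm:family} then shows that \(\calE_-(\calM)<\infty\).

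By time reversal, the family of the laws of \(-X\) also satisfies (ii). Hence \(\calE_+(\calM)<\infty\) as well.
\end{proof}

\end{document}
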